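\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\E}[1]{{\mathbf E}\left[#1\right]}
\newcommand{\p}[1]{{\mathbf P}\left(#1\right)}
\newcommand{\I}[1]{{\mathbf 1}_{[#1]}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{High degrees in random recursive trees, by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Addario-Berry and Eslava used Kingman's coalescent to prove that the degrees near $\log_2 n$ in a random recursive tree of size $n$ converge, along suitable subsequences, to a Poisson point process. We give a short proof that uses only the growth rule of the tree. After normalization, the expected number of $k$-tuples of vertices with prescribed minimum degrees evolves by taking convex combinations. One induction then bounds its distance from $1$, and the Poisson limit follows by dominated convergence. We also recover their central limit theorem for near-maximal degrees and their tail estimate for the maximum degree, the latter with a correction factor that is needed near $2\ln n$.
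\end{abstract}

\maketitle

\section{Statement of results}

Let $T_1$ consist of a root labelled $1$. Given $T_n$, form $T_{n+1}$ by making a new vertex $n+1$ the child of a uniformly random element of $[n]=\{1,\ldots,n\}$, chosen independently of the past. The tree $T_n$ is the \emph{random recursive tree} of size $n$. The degree $\deg_{T_n}(v)$ of a vertex $v$ is its number of children, and $\Delta_n$ is the largest degree. Throughout, $\log$ is the logarithm to base $2$, $\ln$ is the natural logarithm, and $\eps_n=\log n-\lfloor\log n\rfloor$.

For fixed $d$, about $n2^{-d-1}$ vertices of $T_n$ have degree $d$. This goes back to Na and Rapoport \cite{NR}, and Janson \cite{Janson} proved that these counts are jointly asymptotically normal. One therefore expects the largest degrees to lie near $\log n$. Devroye and Lu \cite{DL} proved that $\Delta_n/\log n\to1$ almost surely, and Goh and Schmutz \cite{GS} found the subsequential limit laws of $\Delta_n-\lfloor\log n\rfloor$. Addario-Berry and Eslava \cite{ABE} then determined the joint limit of all the degrees at this scale. Our purpose is to give a simpler proof of their theorem.

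Give $\Z^*=\Z\cup\{\infty\}$ the metric $|2^{-i}-2^{-j}|$, where $2^{-\infty}=0$. A subset of $\Z^*$ is then bounded exactly when it is bounded below. In the space $\mathcal M^{\#}_{\Z^*}$ of measures on $\Z^*$ that are finite on bounded sets, consider
\[
\cP^{(n)}=\sum_{v\in[n]}\delta_{\deg_{T_n}(v)-\lfloor\log n\rfloor},
\]
and put $X_i^{(n)}=\cP^{(n)}(\{i\})$ and $X^{(n)}_{\ge i}=\cP^{(n)}[i,\infty)$. For $\eps\in[0,1]$, let $\cP^\eps$ be the image under $x\mapsto\lfloor x+\eps\rfloor$ of a Poisson process on $\R$ with intensity $2^{-x}\ln 2$. Thus the variables $\cP^\eps(i)=\cP^\eps(\{i\})$, $i\in\Z$, are independent and Poisson with means $2^{-i-1+\eps}$.

\begin{thm}[{\cite[Theorem 1.2]{ABE}}]\label{main}
Let $\eps\in[0,1]$, and let $n\to\infty$ along a sequence on which $\eps_n\to\eps$. Then $\cP^{(n)}$ converges weakly to $\cP^\eps$ in $\mathcal M^{\#}_{\Z^*}$, and for all integers $i<i'$,
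\[
\bigl(X_i^{(n)},\ldots,X_{i'-1}^{(n)},X_{\ge i'}^{(n)}\bigr)
\stackrel{\mathrm d}{\longrightarrow}
\bigl(\cP^\eps(i),\ldots,\cP^\eps(i'-1),\cP^\eps[i',\infty)\bigr).
\]
\end{thm}

The same argument yields the two further theorems of \cite{ABE}, the first in a corrected form. Write $\Phi$ for the standard normal distribution function.

\begin{thm}\label{max}
Let $d=\lfloor\log n\rfloor+i$, where the integers $i=i(n)$ are bounded below and $d\le2\ln n$. Then
\[
\p{\Delta_n\ge d}=(1+o(1))\bigl(1-\exp\{-2^{-i+\eps_n}\}\bigr)\,
\Phi\!\left(\frac{2\ln n-d}{\sqrt{2\ln n}}\right).
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{ABE}}]\label{normal}
Let $i=i(n)$ be integers with $i\to-\infty$ and $i=o(\ln n)$, and put $\mu=2^{-i-1+\eps_n}$. Then $(X_i^{(n)}-\mu)/\sqrt\mu$ converges in distribution to $N(0,1)$.
\end{thm}

\begin{rmk}
Theorem 1.3 of \cite{ABE} is stated without the factor involving $\Phi$, for $i+\log n<2\ln n$. The proof there applies when $d\le c\ln n$ for a fixed $c<2$, and in that range the factor tends to $1$. It cannot be dropped in general, since it tends to $1/2$ when $d=\lfloor2\ln n\rfloor-1$. For the mean degree distribution, this crossover at $2\ln n$ was described by Godr\`eche, Grandclaude and Luck \cite{GGL}.
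\end{rmk}

The proof in \cite{ABE} represents $T_n$ by Kingman's coalescent. It separates the times at which a vertex is selected from the coin flips made at those times, proves that the number of selections is concentrated, and controls the first time that two of the marked vertices are selected together. Engel and Lodewijks \cite{EL} recently extended this method to directed acyclic graphs with freezing. Eslava \cite{Eslava} obtained rates of Poisson approximation for a single count $X^{(n)}_{\ge i}$ from the Chen--Stein method and a new coupling. Eslava, Lodewijks and Ortgiese \cite{ELO} proved Theorem~\ref{main} without the coalescent, as a special case of a longer analysis of weighted recursive trees.

We take from \cite{ABE} the plan of estimating joint factorial moments of the tail counts. We obtain these moments by conditioning on one step of the growth, which is a standard device. Its closest earlier use that we know of is by Backhausz and M\'ori \cite[Section 3]{BM}, who derive a recurrence of the same kind to prove Poisson limits for the numbers of children of the root with given \emph{fixed} degrees. The point of the present proof is a normalization that turns the recurrence into an average. An explicit error bound, strong enough for degrees of order $\log n$, can then be checked by induction. No auxiliary process, coupling or concentration inequality is needed.

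\section{Outline}

Let $\N_0=\{0,1,2,\ldots\}$. For $m=(m_1,\ldots,m_k)\in\N_0^k$, write $|m|=m_1+\cdots+m_k$. Let $A_n(m)$ be the expected number of ordered $k$-tuples $(v_1,\ldots,v_k)$ of distinct vertices of $T_n$ such that $\deg_{T_n}(v_j)\ge m_j$ for every $j$. We expect $A_n(m)\approx n^k2^{-|m|}$, and we normalize by a \emph{rising} factorial:
\[
q_n(m)=\frac{2^{|m|}A_n(m)}{n(n+1)\cdots(n+k-1)}.
\]
When $k=0$, both $A_n(m)$ and $q_n(m)$ equal $1$. Our main estimate is the following.

\begin{prop}\label{core}
Fix $a\in(0,1]$ and let $\theta=2/(2-a)$. For all $n\ge1$, $k\ge0$ and $m\in\N_0^k$,
\[
0\le1-q_n(m)\le\Bigl(\frac{2k}{n+k}\Bigr)^{a}\sum_{j=1}^k\theta^{m_j}.
\]
\end{prop}

Section~\ref{induction} proves this, and Section~\ref{proofs} deduces the theorems. For Theorem~\ref{main}, the only outside result we use is the usual criterion for convergence in terms of Laplace transforms and functionals.

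\section{Joint degree counts: a recurrence and an induction}\label{induction}

Let $e_1,\ldots,e_k$ be the standard basis vectors of $\Z^k$.

\begin{lem}\label{rec}
If $n\ge k\ge1$ and $m_1,\ldots,m_k\ge1$, then
\begin{equation}\label{average}
q_{n+1}(m)=\frac{n-k}{n+k}\,q_n(m)+\frac{2}{n+k}\sum_{j=1}^kq_n(m-e_j).
\end{equation}
\end{lem}

\begin{proof}
Vertex $n+1$ is a leaf of $T_{n+1}$, so only tuples from $[n]$ contribute to $A_{n+1}(m)$. Fix such a tuple $(v_1,\ldots,v_k)$. Independently of $T_n$, the new vertex attaches to each $v_j$ with probability $1/n$, and to none of them with probability $1-k/n$. If it attaches to $v_j$, then the tuple meets the requirement $m$ in $T_{n+1}$ exactly when it meets the requirement $m-e_j$ in $T_n$. Summing over tuples gives
\[
A_{n+1}(m)=\Bigl(1-\frac kn\Bigr)A_n(m)+\frac1n\sum_{j=1}^kA_n(m-e_j).
\]
Now multiply by $2^{|m|}$ and divide by $(n+1)\cdots(n+k)$.
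\end{proof}

The coefficients in \eqref{average} are non-negative and sum to $1$. This lets us compare $1-q_n$ with an explicit supersolution, as in a discrete maximum principle.

\begin{proof}[Proof of Proposition~\ref{core}]
Write $r_n(m)=1-q_n(m)$, $b_{n,k}=2k/(n+k)$ and $h(m)=\sum_j\theta^{m_j}$. We prove that
\[
0\le r_n(m)\le b_{n,k}^a\,h(m)
\]
by induction on $n+k$. All three quantities vanish when $k=0$, so let $k\ge1$.

\emph{Case 1: $n<k$, or $n=k$ and every $m_j\ge1$.} No tuple qualifies, either because there are too few vertices or because $T_n$ has a leaf. So $r_n(m)=1$, while $b_{n,k}\ge1$ and $h(m)\ge1$.

\emph{Case 2: $n\ge k$ and some $m_j=0$.} Let $m'$ be $m$ with this coordinate deleted. The vertex $v_j$ may be any of the $n-k+1$ vertices not otherwise used, so $A_n(m)=(n-k+1)A_n(m')$. Hence
\[
q_n(m)=\frac{n-k+1}{n+k-1}\,q_n(m')=(1-b_{n,k-1})\,q_n(m').
\]
Since $0\le b_{n,k-1}\le b_{n,k}\le1$ and $h(m)=h(m')+1$, the induction hypothesis gives
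\[
0\le r_n(m)\le r_n(m')+b_{n,k-1}\le b_{n,k}^a\bigl(h(m')+1\bigr)=b_{n,k}^a\,h(m).
\]

\emph{Case 3: the tree has more than $k$ vertices and every $m_j\ge1$.} Denote its size by $n+1$, so that $n\ge k$. Since \eqref{average} is a convex combination, it also holds with $r$ in place of $q$. In particular $r_{n+1}(m)\ge0$. The choice of $\theta$ gives $h(m-e_j)=h(m)-\frac a2\theta^{m_j}$, and so $\sum_jh(m-e_j)=(k-\frac a2)h(m)$. By the induction hypothesis,
\begin{align*}
r_{n+1}(m)
&\le b_{n,k}^a\,h(m)\Bigl(\frac{n-k}{n+k}+\frac{2k-a}{n+k}\Bigr)
=b_{n,k}^a\,h(m)\Bigl(1-\frac a{n+k}\Bigr)\\
&\le b_{n,k}^a\,h(m)\Bigl(1+\frac1{n+k}\Bigr)^{-a}
=b_{n+1,k}^a\,h(m),
\end{align*}
where we used $1-ax\le(1+x)^{-a}$ for $x\ge0$.
\end{proof}

We record the two consequences that we need. The second is equivalent to Proposition 4.2 of \cite{ABE}.

\begin{cor}\label{moments}
For all $n\ge1$, $k\ge0$ and $m\in\N_0^k$,
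\begin{equation}\label{upper}
A_n(m)\le(2n)^k2^{-|m|}.
\end{equation}
For each $c\in(0,2)$ there is $\alpha>0$ such that, for each fixed $k$, uniformly over $0\le m_1,\ldots,m_k\le c\ln n$,
\begin{equation}\label{asymp}
A_n(m)=n^k2^{-|m|}\bigl(1+O(n^{-\alpha})\bigr).
\end{equation}
\end{cor}

\begin{proof}
If $k>n$ then $A_n(m)=0$. Otherwise $n(n+1)\cdots(n+k-1)\le(2n)^k$, and \eqref{upper} follows from $q_n(m)\le1$. For \eqref{asymp}, Proposition~\ref{core} gives $q_n(m)=1+O(n^{-\alpha})$ with $\alpha=a-c\ln\theta<1$. As $\ln\theta=a/2+O(a^2)$ and $c<2$, we have $\alpha>0$ when $a$ is small. Finally, $n(n+1)\cdots(n+k-1)=n^k(1+O(1/n))$.
\end{proof}

Since $\log n=(\ln n)/\ln2$ and $1/\ln2<3/2$, the estimate \eqref{asymp} with $c=3/2$ covers all degrees of the form $\log n+o(\ln n)$.

\section{Proofs of the main theorems}\label{proofs}

In this section $L=\lfloor\log n\rfloor$, so that $n2^{-(L+j)}=2^{-j+\eps_n}$.

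\begin{proof}[Proof of Theorem~\ref{main}]
Fix $i\in\Z$ and a function $f:\Z^*\to[0,\infty)$ that vanishes below $i$. We will show that
\begin{equation}\label{laplace}
\E{e^{-\int f\,d\cP^{(n)}}}\longrightarrow
\exp\Bigl\{\sum_{j\ge i}\bigl(e^{-f(j)}-1\bigr)2^{-j-1+\eps}\Bigr\}
=\E{e^{-\int f\,d\cP^\eps}}.
\end{equation}
This suffices. Weak convergence in $\mathcal M^\#_{\Z^*}$ is equivalent to convergence of these Laplace functionals for all bounded continuous $f\ge0$ with bounded support \cite[Proposition 11.1.VIII]{DVJ}. Moreover, when $f$ is constant on $[i',\infty]$, \eqref{laplace} is the convergence of the Laplace transform of the vector in the theorem.

Put $g=e^{-f}-1$ and $c_j=g(j)-g(j-1)$. Then $|c_j|\le1$, and $g(x)=\sum_{j\ge i}c_j\I{x\ge j}$ for $x\in\Z$. Expanding the product,
\[
e^{-\int f\,d\cP^{(n)}}
=\prod_{v\in[n]}\bigl(1+g(\deg_{T_n}(v)-L)\bigr)
=\sum_{k\ge0}\frac1{k!}\sum_{\substack{v_1,\ldots,v_k\\ \text{distinct}}}\ \prod_{s=1}^kg(\deg_{T_n}(v_s)-L).
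\]
For $n$ large enough that $L+i\ge0$, substituting for $g$ and taking expectations gives
\[
\E{e^{-\int f\,d\cP^{(n)}}}
=\sum_{k\ge0}\frac1{k!}\sum_{j_1,\ldots,j_k\ge i}c_{j_1}\cdots c_{j_k}\,A_n(L+j_1,\ldots,L+j_k),
\]
a sum with finitely many non-zero terms. For fixed $k$ and $j_1,\ldots,j_k$, the factor $A_n(L+j_1,\ldots,L+j_k)$ tends to $\prod_s2^{-j_s+\eps}$ by \eqref{asymp}. By \eqref{upper} it is at most $\prod_s2^{2-j_s}$, and
\[
\sum_{k\ge0}\frac1{k!}\sum_{j_1,\ldots,j_k\ge i}\ \prod_{s=1}^k2^{2-j_s}=\exp\{2^{3-i}\}<\infty.
\]
By dominated convergence, the expectation tends to $\exp\{\sum_{j\ge i}c_j2^{-j+\eps}\}$. Summation by parts gives $\sum_{j\ge i}c_j2^{-j+\eps}=\sum_{j\ge i}g(j)2^{-j-1+\eps}$, which proves \eqref{laplace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}]
Let $S_n=B_2+\cdots+B_n$, where the $B_j$ are independent Bernoulli variables with means $2/j$, and $S_1=0$. For all $n\ge1$ and $m\in\N_0$ we have $q_n(m)=\p{S_n\ge m}$. Indeed, the two sides agree when $m=0$ or $n=1$, and both satisfy \eqref{average} with $k=1$. (This identity is also the case $k=1$ of \cite[Lemma 4.3]{ABE}.)

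The mean and variance of $S_n$ are both $2\ln n+O(1)$. Write $\Phi_n$ for the last factor in the theorem. Lindeberg's central limit theorem gives $q_n(d)=\Phi_n+o(1)$, and since $\Phi_n\ge1/2$ this means that $q_n(d)=(1+o(1))\Phi_n$.

By passing to subsequences, we may assume either that $i$ is constant and $\eps_n\to\eps$, or that $i\to\infty$. In the first case $\Phi_n\to1$, and Theorem~\ref{main} gives
\[
\p{\Delta_n\ge d}=\p{X^{(n)}_{\ge i}>0}\to1-\exp\{-2^{-i+\eps}\}>0,
\]
as required. In the second case $\lambda=n2^{-d}=2^{-i+\eps_n}$ tends to $0$. The Bonferroni inequalities give
\[
A_n(d)-\tfrac12A_n(d,d)\le\p{\Delta_n\ge d}\le A_n(d).
\]
Here $A_n(d)=\lambda q_n(d)$, and $A_n(d,d)\le4\lambda^2$ by \eqref{upper}. Hence $\p{\Delta_n\ge d}=(1+o(1))\lambda\Phi_n$, and it remains to note that $\lambda=(1+o(1))(1-e^{-\lambda})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
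Let $d=L+i$ and $X=X_i^{(n)}$, and write $(x)_k=x(x-1)\cdots(x-k+1)$. Note that $\mu=n2^{-d-1}$ tends to infinity and that $\mu=n^{o(1)}$. Using $\I{x=d}=\I{x\ge d}-\I{x\ge d+1}$ and \eqref{asymp}, for each fixed $k$ we get
\[
\E{(X)_k}=\sum_{s\in\{0,1\}^k}(-1)^{|s|}A_n(d+s_1,\ldots,d+s_k)
=\mu^k\bigl(1+O(n^{-\alpha})\bigr)=\mu^k+O(n^{-\alpha/2}).
\]
Let $Y$ be Poisson with mean $\mu$, so that $\E{(Y)_k}=\mu^k$. For fixed $p\ge1$, the polynomial $((x-\mu)/\sqrt\mu)^p$ is a linear combination of $(x)_0,\ldots,(x)_p$ with coefficients $O(\mu^p)$, and $\mu^p=n^{o(1)}$. The $p$-th moments of $(X-\mu)/\sqrt\mu$ and $(Y-\mu)/\sqrt\mu$ therefore differ by $o(1)$. The latter variable is centred, and its cumulant of order $t\ge2$ is $\mu^{1-t/2}$, so its moments tend to those of $N(0,1)$. Since the normal law is determined by its moments, the theorem follows.
\end{proof}

\end{document}
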